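\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\def\RR{\mathbb R}
\def\V{\mathcal V}
\def\A{\mathcal A}
\def\fa{\mathfrak a}
\def\e{\epsilon}
\def\p{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Fastest decay for damped waves]{Overdamping and the fastest possible decay for the damped wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how fast waves can be made to decay when the damping, viscous or Kelvin--Voigt, may be chosen freely. On an interval, Castro and Cox achieved arbitrarily large decay rates. We show that this is impossible in every dimension $d\geq2$. The rate is bounded in terms of the volume and fundamental tone of the domain, and on a convex domain constant damping is optimal up to a dimensional factor. We show that every damping leaves a fixed fraction of the eigenvalues in each large disc, and that the Weyl law holds uniformly in the damping unless there are many overdamped modes. Finally, we bound the decay rate on compact manifolds with arbitrary dissipative boundary feedback.
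\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the limits of stabilization by damping. For the equation $(\p_t^2-\Delta+a\p_t)u=0$, increasing $a$ eventually slows the decay, because non-oscillating (overdamped) solutions appear. One can instead change the shape of the damping, or its mechanism. Burq and Christianson \cite{BC} showed that a Kelvin--Voigt term can give exponential decay, with a loss of derivatives, in a setting where viscous damping may give only $e^{-c\sqrt t}$. It is natural to ask how far such improvements can go. Is there, on a given domain, a decay rate which no damping can exceed?

For a fixed smooth $a$, Lebeau \cite{Leb} expressed the best rate of uniform decay through the spectrum and the averages of $a$ along rays. Critical constant damping was once expected to maximize this rate. On an interval, Cox and Overton \cite{CO} showed that it is a critical point, Freitas \cite{Fr} found better dampings, and Castro and Cox \cite{CC} then proved that the rate can be made \emph{arbitrarily large} (see also \cite{FHS}). In higher dimensions there are numerical studies \cite{AL} and many estimates for a given rough, singular or Kelvin--Voigt damping, recently \cite{JS,Sn,DPS}. To our knowledge, it has not been known whether the supremum of the rate over all dampings is finite, even for the disc.

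We prove that it is finite for every domain of finite measure in dimension $d\geq2$. This holds even if Kelvin--Voigt damping and any loss of derivatives are allowed, and it does not involve geometric control. The bound follows from a Weyl law which is uniform in the damping. The classical Weyl laws of Markus--Matsaev \cite{MM} and Sj\"ostrand \cite{Sj} take effect only beyond a frequency depending on the damping, and in dimension one no uniform statement is true.

The proof has two steps. If there are few overdamped modes, locality forces the damping to be small off a subspace of small dimension. We then compare determinants on the two sides of the imaginary axis. The Hopf lemma shows that such a damping can move a positive proportion of the spectrum only if the density of states is positive at frequency zero, which happens only for $d=1$. Comparison of determinants is the method of \cite{MM,Sj}, and subharmonic scaling limits are classical \cite{Az}. Counting with disjointly supported test functions is in the spirit of \cite{GNY}, and we measure effective volume with a landscape function, as in \cite{DFM}.

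\subsection{Organization}
In \S\ref{S:ex} we recall the example of Castro and Cox, and show that in a convex domain neither overdamped modes nor rays limit the decay rate. In \S\ref{S:dom} we state and prove the main results for Euclidean domains. In \S\ref{S:man} we extend them to manifolds with boundary feedback.

\section{Fast decay: two examples}\label{S:ex}

Let $\Omega\subset\RR^d$ be a nonempty open set of finite measure, and let $\V=H^1_0(\Omega)$. Let $H$ be the positive Dirichlet Laplacian, with eigenvalues $\mu_1\leq\mu_2\leq\cdots$ and real orthonormal eigenfunctions $\phi_j$. Put $\kappa=\sqrt{\mu_1}$. We consider
\begin{equation}\label{E:wave}
(\p_t^2-\Delta+a(x)\p_t-\operatorname{div}b(x)\nabla\p_t)u=0,\qquad u|_{\p\Omega}=0 .
\end{equation}
By a \emph{damping} we mean a form
\begin{equation}\label{E:form}
\fa(u,w)=\int a\,u\bar w+\int b\,\nabla u\cdot\nabla\bar w,\qquad 0\leq a\in L^1_{\rm loc},\quad 0\leq b\in L^\infty,
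\end{equation}
which is bounded on $\V$. All bounded $a,b\geq0$ qualify. We write $\fa(u)=\fa(u,u)$, and also regard $\fa$ and $H$ as operators $\V\to\V^*$.

By the Lumer--Phillips theorem, \eqref{E:wave} defines a semigroup on $\V\times L^2$ with generator $\A(u_0,u_1)=(u_1,-Hu_0-\fa u_1)$. The energy is $E(u_0,u_1)=\|\nabla u_0\|^2+\|u_1\|^2$, where $\|\cdot\|$ is the $L^2$ norm. The \emph{decay rate} $\alpha(\fa)$ is the supremum of those $\alpha$ for which, with some $k$ and $C$,
\begin{equation}\label{E:rate}
E(e^{t\A}U)\leq Ce^{-2\alpha t}E((1-\A)^kU),\qquad t\geq0,\quad U\in D(\A^k).
\end{equation}
Solutions of the form $e^{\lambda t}u(x)$ lead to the operator
\[
P(\lambda)=H+\lambda\fa+\lambda^2:\V\to\V^* .
\]
It is invertible for $\Re\lambda>0$, since $\lambda^{-1}P(\lambda)$ is then coercive. The \emph{spectrum} is the set where $P(\lambda)$ is not invertible, and the overdamped modes are those with $\lambda$ real.

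Our first example is that of \cite{CC}. Take $\Omega=(0,1)$, $a=2/x$ and $b=0$. Then $P(\lambda)$ is Fredholm of index zero. The solutions of $P(\lambda)u=0$ vanishing at $0$ are the multiples of $xe^{\lambda x}$, which never vanishes at $x=1$. The spectrum is therefore empty.

For the second example, let $\Omega\subset\RR^d$ be smooth, bounded and convex, with diameter $D_0$. Take $b=0$ and
\[
a_K=\min\big(K,(2\dist(x,\p\Omega))^{-1}\big),\qquad K\geq1/D_0 .
\]
Convex domains satisfy Hardy's inequality \cite{MMP},
\begin{equation}\label{E:hardy}
\int\frac{|u|^2}{4\dist(x,\p\Omega)^2}\leq\|\nabla u\|^2,\qquad u\in H^1_0(\Omega).
\end{equation}
Since $\sigma a_K\leq\sigma^2+a_K^2/4$, we get $P(-\sigma)\geq\frac34H$ for every real $\sigma$, so there are no overdamped modes. At time $s$ after a reflection, a ray is within distance $s$ of the boundary. The average of $a_K$ over any chord is thus at least
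\[
\frac1{D_0}\int_0^{D_0}\min(K,(2s)^{-1})\,ds\geq\frac{\log(2KD_0)}{2D_0},
\]
and on gliding rays $a_K=K$. Both of the familiar obstructions to fast decay disappear as $K\to\infty$. We will see that for $d\geq2$ the decay rate nevertheless stays bounded.

\section{Overdamping: the case of a Euclidean domain}\label{S:dom}

We keep the notation of \S\ref{S:ex}, and assume from now on that $d\geq2$.

\begin{theorem}\label{T:rate}
There is $C=C(d)$ such that, for every $\Omega$ and every damping,
\[
\alpha(\fa)\leq C\kappa\,(1+|\Omega|\kappa^d)^C .
\]
If $\Omega$ is convex, then $\kappa\leq\sup_{\fa}\alpha(\fa)\leq C\kappa$. The rate $\kappa$ is achieved by $a=2\kappa$, $b=0$.
\end{theorem}

If $P(\lambda)$ is Fredholm for all $|\lambda|\leq r$, let $N(r)$ be the number of eigenvalues in this disc, with algebraic multiplicity \cite{GS}. It is finite by analytic Fredholm theory. Otherwise put $N(r)=\infty$. Similarly, let
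\[
N_\RR(r)=\sum_{0\leq\sigma\leq r}\dim\ker P(-\sigma)
\]
if these operators are all Fredholm, and $N_\RR(r)=\infty$ if not. Thus $N_\RR\leq N$. For the undamped equation $N(r)$ equals $N_0(r)=2\#\{j:\mu_j\leq r^2\}$.

\begin{theorem}\label{T:count}
There are $c=c(d)>0$ and $r_0=r_0(\Omega)$ such that, for every damping,
\[
N(r)\geq c\,|\Omega|\,r^d,\qquad r\geq r_0 .
\]
If $\Omega$ is convex, one can take $r_0=C(d)\kappa$.
\end{theorem}

The undamped equation shows that the order of growth is sharp. Both theorems come from a more precise alternative. For $k>0$ let
\[
\psi_k=k^2(H+k^2)^{-1}1,\qquad v(k)=\int_\Omega\psi_k=\sum_j\frac{k^2}{k^2+\mu_j}\,c_j^2,\qquad c_j=\int_\Omega\phi_j .
\]
The function $v(k)$ increases to $|\Omega|$. One may think of it as the volume accessible to waves of frequency $k$.

\begin{theorem}\label{T:alt}
There is $c_0=c_0(d)>0$, and for each $\e\in(0,1)$ there is $L=L(d,\e)\geq2$, with the following property. Suppose that $\Omega$ and $r>0$ satisfy
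\begin{equation}\label{E:stable}
v(Lr)\leq(1+L^{-1})\,v(r/L),
\end{equation}
and put $m=r^dv(r)$. Then for every damping, either $N_\RR(Lr)>m/L$ or all of the following hold:
\begin{enumerate}
\item $N(r)\geq c_0m$;
\item $N_0((1-\e)r)-\e m\leq N(r)\leq N_0((1+\e)r)+\e m$;
\item at most $\e m$ of the eigenvalues with $|\lambda|\leq r$ have $\Re\lambda\leq-\e r$.
\end{enumerate}
\end{theorem}

For a fixed $\Omega$, condition \eqref{E:stable} holds for all large $r$. In particular, any damping with $N_\RR(r)=o(r^d)$, however singular, has the same Weyl asymptotics as the undamped equation. The first example of \S\ref{S:ex} shows that this fails for $d=1$.

\subsection{A sequence of large domains}

We prove Theorem \ref{T:alt} by contradiction. Let $\iota(\sigma)$ be the largest dimension of a subspace of $\V$ on which the form $P(-\sigma)$ is negative definite.

\begin{lemma}\label{L:index}
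For $0\leq\sigma\leq r$ we have $\iota(\sigma)\leq N_\RR(r)$.
\end{lemma}

\begin{proof}
We may assume $N_\RR(r)<\infty$. Then $P(-\sigma)$ defines a norm continuous family of self-adjoint Fredholm operators on $\V$, and $\iota(0)=0$. For $\sigma$ close to $\sigma_0$,
\[
\iota(\sigma_0)\leq\iota(\sigma)\leq\iota(\sigma_0)+\dim\ker P(-\sigma_0).
\]
So $\iota$ is locally constant away from the finitely many points with a kernel. Across each such point it increases by at most the dimension of the kernel.
\end{proof}

We isolate what is needed about the geometry, so that the argument also applies in \S\ref{S:man}. Consider a sequence of domains or compact manifolds $X=X_n$, with closed form domains $H^1_0(X)\subset\V\subset H^1(X)$ compactly embedded in $L^2$. Let $H$ be the operator of the form $\|\nabla u\|^2$ on $\V$. Let $\fa$ be a bounded nonnegative Hermitian form on $\V$ whose restriction to $H^1_0(X)$ is of the type \eqref{E:form}. We usually omit the index $n$, and write
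\[
e_k(x)=\sum_{\mu_j\leq k^2}|\phi_j(x)|^2 .
\]
We assume that there are numbers $m=m_n>0$ and a constant $C_0$ with the following properties as $n\to\infty$.

\begin{itemize}
\item[(A1)] There is $\psi\in H^1_0(X)$ with $0\leq\psi\leq1$, $\int\psi^2=(1+o(1))m$ and $\int|\nabla\psi|^2=o(m)$.
\item[(A2)] For each fixed $k>0$ and large $n$,
\[
e_k\leq C_0k^d,\qquad \int e_k\leq C_0k^dm,\qquad \int(1-\psi)^2e_k=o(m).
\]
\item[(A3)] For each fixed $\ell>0$ and large $n$, $X$ is covered by balls $B_i$ of radius $\ell$. The doubled balls $2B_i$ have volume at most $C_0\ell^d$, and each meets at most $C_0$ of the others.
\item[(A4)] For each fixed $\sigma>0$, $\iota(\sigma)=o(m)$.
\end{itemize}

For a cover as in (A3), we let $\chi_i$ be a Lipschitz function with $0\leq\chi_i\leq1$ and $|\nabla\chi_i|\leq1/\ell$, equal to $1$ on $B_i$ and to $0$ outside $2B_i$. Put $D=\{|\lambda|<3\}$.

\begin{proposition}\label{P:main}
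Assume $d\geq2$ and {\rm(A1)--(A4)}. Then $P(\lambda)$ is Fredholm on $D$ for large $n$. Along a subsequence, the eigenvalue counting measures of the damped and of the undamped problem, divided by $m$, converge vaguely on $D$ to the same measure $\omega$. This measure is carried by the imaginary axis, and $\omega(\{|\lambda|\leq\frac12\})\geq2c_0$, where $c_0>0$ depends only on $d$ and $C_0$.
\end{proposition}

We first show that Theorem \ref{T:alt} follows.

\begin{proof}[Proof of Theorem \ref{T:alt}]
Suppose that, for some $\e$, there is a counterexample with $L=n$ for every $n\geq2$. Dilating space and time by $r$ replaces $\lambda$ by $\lambda/r$ and $v(k)$ by $r^dv(rk)$, so we may take $r=1$. Then $m=v(1)$, and \eqref{E:stable} gives
\begin{equation}\label{E:vk}
v(k)=(1+o(1))m\quad\text{for each fixed }k>0 .
\end{equation}
Lemma \ref{L:index} gives (A4), and (A3) holds in $\RR^d$.

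Let $p_t$ be the Dirichlet heat kernel, and $S(t,x)=\int p_t(x,y)\,dy$. The function $S$ takes values in $[0,1]$ and is nonincreasing in $t$. Since
\[
\psi_k(x)=\int_0^\infty e^{-s}S(s/k^2,x)\,ds,
\]
the function $\psi_k$ takes values in $[0,1]$ and is nondecreasing in $k$. Take $\psi=\psi_1$. From $(H+1)\psi=1$ we get
\[
\int\psi(1-\psi)=\int|\nabla\psi|^2=\sum_j\frac{\mu_jc_j^2}{(1+\mu_j)^2}\leq\frac43\,(v(2)-v(1))=o(m).
\]
This proves (A1). With $t=k^{-2}$, the bound $p_{t/2}\leq(2\pi t)^{-d/2}$ gives
\begin{equation}\label{E:ek}
e_k(x)\leq e\int p_{t/2}(x,y)^2\,dy\leq Ck^dS(t/2,x)\leq Ck^d\psi_k(x).
\end{equation}
Moreover,
\[
\int(1-\psi)\psi_k\leq|v(k)-v(1)|+\int\psi(1-\psi)=o(m).
\]
Together with \eqref{E:vk} this proves (A2), with $C_0$ depending only on $d$.

We now apply Proposition \ref{P:main}. Along the subsequence,
\begin{align*}
\limsup N(1)/m&\leq\omega(\{|\lambda|\leq1\})\leq\liminf N_0(1+\e)/m,\\
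\liminf N(1)/m&\geq\omega(\{|\lambda|<1\})\geq\max\big(2c_0,\ \limsup N_0(1-\e)/m\big).
\end{align*}
The compact set $\{|\lambda|\leq1,\ \Re\lambda\leq-\e\}$ has $\omega$-measure zero. Hence (1)--(3) hold for large $n$ in the subsequence, which is a contradiction.
\end{proof}

\subsection{Few overdamped modes imply weak damping}

We equip $\V$ with the norm $\|u\|_\V^2=\|\nabla u\|^2+\|u\|^2$. The next lemma is the only place where the local form \eqref{E:form} of the damping is used.

\begin{lemma}\label{L:small}
For each $\e\in(0,1)$, there is a closed subspace of $\V$, of codimension $o(m)$, on which $\fa(u)\leq\e\|u\|_\V^2$.
\end{lemma}

\begin{proof}
Put $\sigma=20/\e$. By (A4) there is a closed subspace $\V_\sigma$ of codimension $o(m)$ such that
\begin{equation}\label{E:sub}
\fa(w)\leq\sigma^{-1}\|\nabla w\|^2+\sigma\|w\|^2,\qquad w\in\V_\sigma .
\end{equation}

{\bf Step 1.} We claim that $b\leq1/\sigma$ almost everywhere, for large $n$. If not, there is a smooth $\chi$, compactly supported in an interior coordinate chart, with
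\[
\int(1-\sigma b)|\nabla x_1|^2|\chi|^2<0 .
\]
The functions $u_j=j^{-1}\chi e^{ijx_1}$ tend weakly to zero in $\V$, and $\langle P(-\sigma)u_j,u_j\rangle$ tends to this negative number. This is impossible when $\iota(\sigma)$ is finite.

{\bf Step 2.} We next show that $a$ is small on most of $X$. Fix $\tau>0$, and take the cover of (A3) with $\ell=1/\tau$. Call $B_i$ \emph{bad} if the form $P(-\tau)$ is negative on $\chi_i\psi\in H^1_0(X)$. Functions in $H^1_0(X)$ with disjoint supports are orthogonal for this form. By (A3), the number of bad balls is therefore at most $C\iota(\tau)=o(m)$.

On any other ball,
\[
\tau\int_{B_i}a\psi^2\leq\|\nabla(\chi_i\psi)\|^2+\tau^2\|\chi_i\psi\|^2\leq3\int_{2B_i}(|\nabla\psi|^2+\tau^2\psi^2).
\]
Let $G$ be the union of the bad balls. Put $\theta=\min(1,\tau\dist(x,G))$, with $\theta=1$ if $G$ is empty, and let $\varphi=\theta\psi\in H^1_0(X)$. The set $\{\theta\neq1\}$ has volume $o(m)$, and $\{\theta\neq0\}$ is covered by balls which are not bad. Summing over these balls and using (A1), (A2), we obtain
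\begin{equation}\label{E:phi}
\int a\varphi^2\leq C\tau m+o(m),\qquad\int|\nabla\varphi|^2=o(m),\qquad\int(1-\varphi)^2e_\sigma=o(m).
\end{equation}
Here $C$ does not depend on $\tau$.

{\bf Step 3.} For $u\in\V$, let $u'$ be its projection onto the span of the $\phi_j$ with $\mu_j\leq\sigma^2$. It is bounded by (A2), so $\varphi u'\in H^1_0(X)$. Define
\[
q(u)=\int\big(a\varphi^2+|\nabla\varphi|^2+\sigma(1-\varphi)^2\big)|u'|^2 .
\]
This is a nonnegative form of finite rank on $L^2$. Its trace is obtained by replacing $|u'|^2$ with $e_\sigma$. By (A2) and \eqref{E:phi}, the trace is at most $C\sigma^d\tau m+o(m)$. Hence
\begin{equation}\label{E:q}
18\,q(u)\leq\e\|u\|^2
\end{equation}
on a subspace of codimension at most $C_\e\tau m+o(m)$.

Write
\[
w=u-\varphi u'=(1-\varphi)u'+(u-u').
\]
Since $\|\nabla u'\|\leq\|\nabla u\|$ and $\|u-u'\|\leq\sigma^{-1}\|\nabla u\|$, we have
\begin{gather*}
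\|\nabla(\varphi u')\|^2\leq2\|\nabla u\|^2+2q(u),\qquad \|\nabla w\|^2\leq6\|\nabla u\|^2+4q(u),\\
\sigma\|w\|^2\leq2q(u)+2\sigma^{-1}\|\nabla u\|^2 .
\end{gather*}
By Step 1 and \eqref{E:form},
\[
\fa(\varphi u')\leq3q(u)+2\sigma^{-1}\|\nabla u\|^2 .
\]
The requirement $w\in\V_\sigma$ imposes $o(m)$ continuous linear conditions on $u$. When it holds, \eqref{E:sub} gives
\[
\fa(w)\leq6q(u)+8\sigma^{-1}\|\nabla u\|^2 .
\]
If also \eqref{E:q} holds, then
\[
\fa(u)\leq2\fa(\varphi u')+2\fa(w)\leq18q(u)+20\sigma^{-1}\|\nabla u\|^2\leq\e\|u\|_\V^2 .
\]
The least codimension of a subspace with this property is thus at most $C_\e\tau m+o(m)$. As $\tau>0$ is arbitrary, it is $o(m)$.
\end{proof}

\subsection{Weak damping implies the Weyl law}

We begin with the undamped spectrum. Let
\[
\nu_n=m^{-1}\sum_{\mu_j\leq25}\delta_{\sqrt{\mu_j}} .
\]
By (A2), after passing to a subsequence, $\nu_n$ converges weakly to a measure $\nu$ on $[0,5]$ with
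\begin{equation}\label{E:nu}
\nu([0,t])\leq C_0t^d .
\end{equation}

\begin{lemma}\label{L:lower}
We have $\nu([0,\frac12])\geq c_0$, with $c_0=c_0(d,C_0)>0$.
\end{lemma}

\begin{proof}
For a cover as in (A3), put $I_i=\int_{2B_i}(|\nabla\psi|^2+\ell^{-2}\psi^2)$. By (A1), $\sum I_i\leq C\ell^{-2}m$ for large $n$, with $C$ independent of $\ell$. Put $C_1=4C$, and call $B_i$ \emph{regular} if
\[
I_i<C_1\ell^{-2}\int_{B_i}\psi^2 .
\]
The other balls carry at most $m/4$ of $\int\psi^2$. Since $\psi\leq1$, there are at least $c\,m\ell^{-d}$ regular balls with disjoint doubles. For these, the Rayleigh quotient of $\chi_i\psi$ is at most $2C_1\ell^{-2}$. Choose $\ell^2=8C_1$ and apply the min-max principle.
\end{proof}

Define operators $K$ and $T$ on $\V$ by
\[
\langle Ku,u\rangle_\V=\|u\|^2,\qquad\langle Tu,u\rangle_\V=\fa(u).
\]
Identifying $\V^*$ with $\V$, we have
\[
P(z)=P_0(z)+zT,\qquad P_0(z)=1+(z^2-1)K,\qquad P_0(z)\phi_j=\frac{\mu_j+z^2}{\mu_j+1}\,\phi_j .
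\]
Lemma \ref{L:small}, the spectral theorem and a diagonal argument give a decomposition
\[
T=T'+T'',\qquad T',T''\geq0,\qquad\|T'\|=o(1),\qquad\rank T''=o(m).
\]
We have no bound on the norm of $T''$, and will normalize the determinant accordingly.

Let $\Pi$ be the projection onto the span of the $\phi_j$ with $\mu_j\leq25$. Its rank is $O(m)$. For large $n$ the operator
\[
B(z)=\Pi+(1-\Pi)P_0(z)+zT'
\]
is invertible on $D$, with $\|B(z)^{-1}\|\leq4$. Put
\[
Z(z)=B(z)^{-1}P(z)(1+T'')^{-1}.
\]
Then
\[
Z-1=B^{-1}\big(\Pi(P_0-1)+(z-B)T''\big)(1+T'')^{-1}
\]
has rank $O(m)$. Hence $P$ is Fredholm on $D$, and its eigenvalues there are the zeros of $\det Z$, with multiplicity \cite{GS}. We set
\[
\Phi_n(z)=m^{-1}\log|\det Z(z)|,\qquad\Phi_0(z)=\int\log\frac{|s^2+z^2|}{s^2+1}\,d\nu(s).
\]

\begin{lemma}\label{L:det}
The functions $\Phi_n$ are uniformly bounded above on $D$. For $z\in D$,
\[
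\lim\Phi_n(z)=\Phi_0(z)\quad\text{if }\Re z>0,\qquad\limsup\Phi_n(z)\leq\Phi_0(z)\quad\text{if }\Re z<0 .
\]
\end{lemma}

\begin{proof}
We use an elementary fact: if $Y-1$ has rank at most $\rho$ and $\|Y\|\leq C$ with $C\geq1$, then $|\det Y|\leq C^\rho$. The operator $T''(1+T'')^{-1}$ has norm at most one, so $\|Z\|\leq C$ on $D$. This gives the first assertion.

Fix $z$ with $\Re z\neq0$, and let constants depend on $z$. Since $z^2\notin(-\infty,0]$, the inverse of $P_0(z)$ is bounded uniformly in $n$. For large $n$ the same is true of $P_1=P_0+zT'$. We factor
\[
Z=Z_1Z_2,\qquad Z_1=B^{-1}P_1,\qquad Z_2=P_1^{-1}P(1+T'')^{-1}.
\]

We have $Z_1=1+B^{-1}\Pi(P_0-1)$, and $\Pi B^{-1}\Pi=\Pi+o(1)$ in norm. Thus $\det Z_1$ is the determinant, on the range of $\Pi$, of an operator $P_0+o(1)$. It follows that
\[
m^{-1}\log|\det Z_1|=\int\log\frac{|s^2+z^2|}{s^2+1}\,d\nu_n(s)+o(1)\longrightarrow\Phi_0(z).
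\]

Next,
\[
Z_2-1=(zP_1^{-1}-1)T''(1+T'')^{-1}
\]
has bounded norm and rank $o(m)$. Hence $\log|\det Z_2|\leq o(m)$.

If $\Re z>0$, then
\[
\Re\langle z^{-1}Pu,u\rangle_\V\geq\Re(z^{-1})\|\nabla u\|^2+\Re z\,\|u\|^2,
\]
so $\|P^{-1}\|\leq C$. The operator $T''P^{-1}=z^{-1}(1-P_1P^{-1})$ is then uniformly bounded, and so is $Z_2^{-1}=(1+T'')P^{-1}P_1$. As $Z_2^{-1}-1$ also has rank $o(m)$, we get $\log|\det Z_2|\geq-o(m)$.
\end{proof}

So far nothing has used the dimension. It enters through the following rigidity statement.

\begin{lemma}\label{L:hopf}
Let $d\geq2$, and let $\nu$ satisfy \eqref{E:nu}. Suppose that $\Phi$ is subharmonic on $D$, with $\Phi=\Phi_0$ for $\Re z>0$ and $\Phi\leq\Phi_0$ for $\Re z<0$. Then $\Phi=\Phi_0$ for $\Re z<0$ as well.
\end{lemma}

\begin{proof}
By \eqref{E:nu}, $\Phi_0(0)$ is finite. For real $x$ we have $\Phi_0(x)\geq\Phi_0(0)$. Letting $x\downarrow0$ and using upper semicontinuity gives $\Phi(0)\geq\Phi_0(0)$.

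Write $\mathcal M_t$ for the mean over the circle $|z|=t$, and put $W=\Phi_0-\Phi$ off the imaginary axis. By the sub-mean inequality and Jensen's formula,
\begin{equation}\label{E:upper}
\mathcal M_tW\leq\mathcal M_t\Phi_0-\Phi_0(0)=2\int_0^t\nu([0,s])\,\frac{ds}s\leq Ct^d .
\end{equation}

On the left half of $D$, the function $\Phi_0$ is harmonic, so $W$ is nonnegative and superharmonic. Suppose that it does not vanish identically there. Then it is positive, and hence bounded below by a positive constant on $|z+1|=\frac12$. The minimum principle gives
\[
W(z)\geq c\log\frac1{|z+1|},\qquad\tfrac12<|z+1|<1 .
\]
For small $t$, this implies $W\geq ct/2$ on the arc $|z|=t$, $|\arg z-\pi|\leq\pi/4$. Since $W\geq0$ almost everywhere on the circle, $\mathcal M_tW\geq ct/8$. As $d\geq2$, this contradicts \eqref{E:upper} when $t\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:main}]
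The functions $\Phi_n$ are subharmonic and uniformly bounded above, and $\Phi_n(1)\to0$. By \cite[Theorem 4.1.9]{Ho}, a subsequence converges in $L^1_{\rm loc}(D)$, and almost everywhere, to a subharmonic function $\Phi$.

By Lemma \ref{L:det}, the hypotheses of Lemma \ref{L:hopf} hold almost everywhere. They then hold everywhere, because a subharmonic function is the limit of its means over shrinking discs. Thus $\Phi=\Phi_0$ almost everywhere in $D$.

The normalized counting measure of the eigenvalues is $(2\pi)^{-1}\Delta\Phi_n$. It therefore converges vaguely on $D$ to
\[
\omega=(2\pi)^{-1}\Delta\Phi_0=\int(\delta_{is}+\delta_{-is})\,d\nu(s).
\]
The undamped eigenvalues are $\pm i\sqrt{\mu_j}$, so their normalized counting measure has the same limit. Lemma \ref{L:lower} gives the lower bound on $\omega$.
\end{proof}

\subsection{Eigenvalues limit the rate of decay}

We first record that a loss of derivatives does not help against the spectrum.

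\begin{lemma}\label{L:laplace}
The operator $P(\lambda)$ is invertible for $\Re\lambda>-\alpha(\fa)$.
\end{lemma}

\begin{proof}
Assume \eqref{E:rate}, and write $R(\lambda)=(\lambda-\A)^{-1}$. For large $\Re\lambda$,
\[
R(\lambda)=\sum_{j=1}^k(1-\lambda)^{j-1}R(1)^j+(1-\lambda)^k\int_0^\infty e^{-\lambda t}e^{t\A}R(1)^k\,dt .
\]
The right side is holomorphic for $\Re\lambda>-\alpha$. The norm of a resolvent blows up at the boundary of the resolvent set, so $\lambda-\A$ is invertible in this half-plane.

The equation $(\lambda-\A)(u,\lambda u-f)=(f,g)$ is equivalent to
\[
P(\lambda)u=(\lambda+\fa)f+g .
\]
Hence $P(\lambda)$ is injective, and its range contains $\fa\V+L^2$. The operator $P(\lambda)-P(1)$ maps into this space, and $P(1)$ is onto $\V^*$. Thus $P(\lambda)$ is onto.
\end{proof}

Let $L$ be the constant of Theorem \ref{T:alt} for $\e=1/2$. In both cases of that theorem,
\begin{equation}\label{E:both}
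N(Lr)\geq\min(c_0,L^{-1})\,r^dv(r)>0\quad\text{whenever \eqref{E:stable} holds.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:count}]
Condition \eqref{E:stable} holds as soon as $v(r/L)\geq(1+L^{-1})^{-1}|\Omega|$. This is true for all large $r$, so \eqref{E:both} gives the first assertion.

Let $\Omega$ be convex, with inradius $R_\Omega$. By the spectral theorem,
\[
|\Omega|-v(k)=\min_{w\in H^1_0}\big(\|1-w\|^2+k^{-2}\|\nabla w\|^2\big).
\]
Choosing $w=\min(1,k\dist(x,\p\Omega))$ bounds this by $2|\{\dist(x,\p\Omega)<1/k\}|$.

If $kR_\Omega>1$, the image of $\Omega$ under the homothety of ratio $1-(kR_\Omega)^{-1}$ about an incenter lies in $\{\dist(x,\p\Omega)\geq1/k\}$. Also $1/R_\Omega\leq2\kappa$ by \eqref{E:hardy}. Therefore, for all $k>0$,
\[
|\Omega|-v(k)\leq\frac{2d\,|\Omega|}{kR_\Omega}\leq\frac{4d\,\kappa}{k}\,|\Omega| .
\]
Hence one can take $r_0=C(d)\kappa$.
\end{proof}

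\begin{proof}[Proof of Theorem \ref{T:rate}]
By Lemma \ref{L:laplace}, $N(r)>0$ implies $\alpha(\fa)\leq r$. The upper bound for convex domains thus follows from Theorem \ref{T:count}.

For $a=2\kappa$ and $b=0$, the function $e^{\kappa t}u$ solves $(\p_t^2+H-\kappa^2)(e^{\kappa t}u)=0$. The energy of $u$ is then at most $C(1+t)^2e^{-2\kappa t}$ times the initial energy. Since $-\kappa$ is an eigenvalue, the rate is exactly $\kappa$.

For general $\Omega$, estimate \eqref{E:ek} gives
\[
1\leq\int e_\kappa\leq C\kappa^dv(\kappa).
\]
Put $r_j=L^{2j+1}\kappa$. If \eqref{E:stable} fails for $r_0,\dots,r_{J-1}$, then
\[
|\Omega|\geq v(L^{2J}\kappa)\geq C^{-1}(1+L^{-1})^J\kappa^{-d}.
\]
So \eqref{E:stable} holds for some $r_j$ with $j\leq C\log(2+|\Omega|\kappa^d)$. By \eqref{E:both},
\[
\alpha(\fa)\leq Lr_j\leq C\kappa(1+|\Omega|\kappa^d)^C .\qedhere
\]
\end{proof}

\begin{remark}
The argument by contradiction gives no explicit constants. We do not know whether the bound $\alpha(\fa)\leq C(d)\kappa$ holds for all non-convex domains.
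\end{remark}

\section{Overdamping: the case of a manifold with boundary feedback}\label{S:man}

Let $(M,g)$ be a compact connected Riemannian manifold of dimension $d\geq2$, with smooth and possibly empty boundary. Fix a closed set $\Gamma_0\subset\p M$, and let $\V$ be the closure in $H^1(M)$ of the smooth functions vanishing near $\Gamma_0$.

A damping now means any bounded nonnegative Hermitian form on $\V$ whose restriction to $H^1_0(M)$ is of the type \eqref{E:form}. This allows us to add to the interior terms a boundary feedback
\[
\p_\nu u+\mathcal B\,\p_tu=0\quad\text{on }\p M\setminus\Gamma_0 ,
\]
where $\mathcal B:H^{1/2}(\p M)\to H^{-1/2}(\p M)$ is any bounded nonnegative operator, local or not. We define $\alpha$, $N$, $N_\RR$ and $N_0$ as before.

\begin{theorem}\label{T:man}
There are $C,c>0$, depending only on $(M,g)$ and $\Gamma_0$, such that every damping satisfies
\[
\alpha(\fa)\leq C,\qquad N(r)\geq c\,r^d\quad\text{for }r\geq C .
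\]
The alternative of Theorem \ref{T:alt} also holds, with $m=r^d\operatorname{vol}(M)$ and with \eqref{E:stable} replaced by $r\geq L$. The constants $c_0$ and $L$ may now depend on $(M,g)$ and $\Gamma_0$.
\end{theorem}

\begin{remark}
On an interval, the boundary condition $\p_\nu u+\p_tu=0$ extinguishes every wave in finite time. In higher dimensions, Komornik \cite{Ko} obtained arbitrarily large decay rates with boundary feedbacks which depend on the whole state. Theorem \ref{T:man} shows that no dissipative feedback of the boundary velocity can do this.
\end{remark}

\begin{proof}
If the alternative fails, there are counterexamples with $L=n$ and $r=r_n\geq n$. Let $X_n=(M,r^2g)$, which has volume $m$. We check (A1)--(A4).

Lemma \ref{L:index} gives (A4), and maximal $\ell$-separated sets give (A3). For (A1), take
\[
\psi=\min(1,r^{1/2}\dist_g(x,\p M)),
\]
or $\psi=1$ if the boundary is empty. The set $\{\psi\neq1\}$ has volume $O(r^{-1/2}m)$ in $X_n$, and $|\nabla\psi|\leq r^{-1/2}$ in the rescaled metric.

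The heat kernel of $H$ on $(M,g)$ is at most $Ct^{-d/2}$ for $t\leq1$ \cite[Chapter 6]{Ou}. After rescaling, this gives $e_k\leq C_0k^d$ for $k\geq1/r$, and (A2) follows.

Proposition \ref{P:main} now gives a contradiction, by the last paragraph of the proof of Theorem \ref{T:alt}. This proves the alternative, and the lower bound on $N(r)$ follows as in \eqref{E:both}.

It remains to bound $\alpha(\fa)$. If $1\notin\V$, then $\mu_1>0$ and Lemma \ref{L:laplace} applies unchanged.

If $1\in\V$, then $\A(1,0)=0$, and the energy is the square of a norm on the quotient of $\V\times L^2$ by this vector. Applying the first part of the proof of Lemma \ref{L:laplace} on the quotient shows that $\lambda-\A$ is invertible for $\Re\lambda>-\alpha(\fa)$, $\lambda\neq0$. Hence $P(\lambda)$ is invertible for these $\lambda$.

The operator $P(0)=H$ is Fredholm, with kernel the constants. The eigenvalue $0$ has algebraic multiplicity at most two. Indeed, a longer Jordan chain would give $u_1,u_2\in\V$ with
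\[
Hu_1+\fa1=0,\qquad Hu_2+\fa u_1+1=0 .
\]
Pairing the first equation with $1$ gives $\fa(1)=0$, so $\fa(\cdot,1)=0$ by the Cauchy--Schwarz inequality. Pairing the second with $1$ then gives $\operatorname{vol}(M)=0$, which is absurd.

Thus $N(r)\geq3$ implies that there is a nonzero point of the spectrum with $|\lambda|\leq r$, and so $\alpha(\fa)\leq r$. We have shown that $N(r)\geq3$ for some $r$ independent of the damping. This completes the proof.
\end{proof}

\begin{thebibliography}{MMP}

\bibitem[AL]{AL} M. Asch and G. Lebeau, \emph{The spectrum of the damped wave operator for a bounded domain in $\RR^2$}, Experiment. Math. 12 (2003), 227--241.

\bibitem[Az]{Az} V. Azarin, \emph{Growth theory of subharmonic functions}, Birkh\"auser, 2009.

\bibitem[BC]{BC} N. Burq and H. Christianson, \emph{Imperfect geometric control and overdamping for the damped wave equation}, Comm. Math. Phys. 336 (2015), 101--130.

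\bibitem[CC]{CC} C. Castro and S. J. Cox, \emph{Achieving arbitrarily large decay in the damped wave equation}, SIAM J. Control Optim. 39 (2001), 1748--1755.

\bibitem[CO]{CO} S. J. Cox and M. L. Overton, \emph{Perturbing the critically damped wave equation}, SIAM J. Appl. Math. 56 (1996), 1353--1362.

\bibitem[DFM]{DFM} G. David, M. Filoche and S. Mayboroda, \emph{The landscape law for the integrated density of states}, Adv. Math. 390 (2021), 107946.

\bibitem[DPS]{DPS} F. Dell'Oro, L. Paunonen and D. Seifert, \emph{Optimal energy decay rates for Klein--Gordon equations with Kelvin--Voigt damping}, arXiv:2603.26274.

\bibitem[Fr]{Fr} P. Freitas, \emph{Optimizing the rate of decay of solutions of the wave equation using genetic algorithms: a counterexample to the constant damping conjecture}, SIAM J. Control Optim. 37 (1999), 376--387.

\bibitem[FHS]{FHS} P. Freitas, N. Hefti and P. Siegl, \emph{The damped wave equation with singular damping}, Proc. Amer. Math. Soc. 148 (2020), 4273--4284.

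\bibitem[GS]{GS} I. C. Gohberg and E. I. Sigal, \emph{An operator generalization of the logarithmic residue theorem and the theorem of Rouch\'e}, Math. USSR-Sb. 13 (1971), 603--625.

\bibitem[GNY]{GNY} A. Grigor'yan, Y. Netrusov and S.-T. Yau, \emph{Eigenvalues of elliptic operators and geometric applications}, Surveys in Differential Geometry IX (2004), 147--217.

\bibitem[H\"o]{Ho} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, Springer, 1983.

\bibitem[JS]{JS} B. Jaye and R. Sethi, \emph{Quantitative uniqueness and rough damping on $\mathbb T^2$}, arXiv:2608.27544.

\bibitem[Ko]{Ko} V. Komornik, \emph{Rapid boundary stabilization of linear distributed systems}, SIAM J. Control Optim. 35 (1997), 1591--1613.

\bibitem[Leb]{Leb} G. Lebeau, \emph{\'Equation des ondes amorties}, in Algebraic and geometric methods in mathematical physics (Kaciveli, 1993), Kluwer, 1996, 73--109.

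\bibitem[MMP]{MMP} M. Marcus, V. J. Mizel and Y. Pinchover, \emph{On the best constant for Hardy's inequality in $\RR^n$}, Trans. Amer. Math. Soc. 350 (1998), 3237--3255.

\bibitem[MM]{MM} A. S. Markus and V. I. Matsaev, \emph{Comparison theorems for spectra of linear operators and spectral asymptotics}, Trudy Moskov. Mat. Obshch. 45 (1982), 133--181.

\bibitem[Ou]{Ou} E. M. Ouhabaz, \emph{Analysis of heat equations on domains}, Princeton University Press, 2005.

\bibitem[Sj]{Sj} J. Sj\"ostrand, \emph{Asymptotic distribution of eigenfrequencies for damped wave equations}, Publ. Res. Inst. Math. Sci. 36 (2000), 573--611.

\bibitem[Sn]{Sn} A. Snyder, \emph{Polynomial energy decay for polynomially unbounded damping on the disk}, arXiv:2611.41778.

\end{thebibliography}

\end{document}
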